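\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=20mm, bottom=20mm, left=25mm, right=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Pu}{\operatorname{Im}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\mumin}[4]{\mathring\mu_{#1}(#2\vert #3)_{#4}}
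\newcommand{\muA}[4]{\mu_{#1}(#2\vert #3)_{#4}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Minimal values and joint spectrum of approximation exponents]{Minimal values and joint spectrum of the approximation exponents for subspaces of $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1967, W. M. Schmidt asked how well a subspace $A\subset\R^n$ of dimension $d$ can be approximated by rational subspaces $B$ of dimension $e$, in terms of the height $H(B)$ and of the sine $\psi_j(A,B)$ of the $j$-th canonical angle. N. de Saxc\'e recently answered this question for the last angle. We prove three theorems which concern the other angles. First, we give explicit subspaces which are badly approximable for all angles at once: they satisfy $\psi_j(A,B)\ge cH(B)^{-n/(j(n-d-e+j))}$ for all $e\le n-d$, all $j$ and all $B$. Second, we solve Schmidt's problem for the first angle in $\R^8$ when $\{d,e\}=\{2,6\}$. The minimal exponent is $7$, whereas a volume count suggests $8$. Apart from the last angle, it was known only for planes in $\R^4$. Third, for all $n$ and $d$, we determine up to a bounded factor the joint spectrum of the $d(n-d)$ exponents attached to $A$. This spectrum has non-empty interior, which proves a conjecture of G. Guillot.
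\end{abstract}

\maketitle

\section{Introduction}

Approximating a real point by rational points amounts to approximating a line by rational lines. In \cite{schmidt67}, W. M. Schmidt replaced the two lines by subspaces of arbitrary dimensions. The present paper continues the study of his problem made by E. Joseph in \cite{joseph22a,joseph22b}, and uses the notation of these two articles.

A subspace of $\R^n$ is \emph{rational} if it is spanned by vectors of $\Q^n$, and $\mathfrak R_n(e)$ stands for the set of rational subspaces of dimension $e$. The \emph{height} of $B\in\mathfrak R_n(e)$ is
\[H(B)=\norm{X_1\wedge\cdots\wedge X_e},\]
where $(X_1,\ldots,X_e)$ is any basis of $B\cap\Z^n$ and the norm is Euclidean.

Let $A$ and $B$ be subspaces of dimensions $d$ and $e$, and let $t=\min(d,e)$. They have orthonormal bases $(X_i)$ and $(Y_k)$ such that $X_i\cdot Y_k=0$ for $i\ne k$ and $X_i\cdot Y_i=\cos\theta_i$, with $0\le\theta_1\le\cdots\le\theta_t\le\pi/2$ (see \cite{schmidt67}, Theorem 4). The $\theta_j$ are the \emph{canonical angles}, and we write $\psi_j(A,B)=\sin\theta_j$. This number vanishes exactly when $\dim(A\cap B)\ge j$.

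Let $d,e\in\{1,\ldots,n-1\}$ and $\max(0,d+e-n)<j\le t$. We denote by $\mathfrak I_n(d,e)_j$ the set of subspaces $A$ of dimension $d$ such that $\psi_j(A,B)\neq0$ for all $B\in\mathfrak R_n(e)$. For such an $A$, the exponent $\muA nAej$ is the supremum of the $\beta$ for which
\[\psi_j(A,B)\le H(B)^{-\beta}\]
has infinitely many solutions $B\in\mathfrak R_n(e)$. Two problems are studied in \cite{joseph22b}. The first one, due to Schmidt, is to compute
\[\mumin ndej=\inf_{A\in\mathfrak I_n(d,e)_j}\muA nAej\]
for $d+e\le n$. The second one is to describe the \emph{spectrum}, that is, the set of values which the exponents take.

For the last angle, N. de Saxc\'e \cite{saxce26} has solved both: the spectrum of $\muA n\bullet et$ is $[\mumin ndet,+\infty]$, and
\begin{equation}\label{eq_saxce}
\mumin ndet=\frac n{t(n-\max(d,e))}.
\end{equation}
Much less is known when $j<t$. Bounds are given in \cite{schmidt67,moshchevitin20,joseph22a,joseph22b}, but to our knowledge the only exact value is $\mumin4221=3$ (see \cite{joseph22a}, Theorem 1.5). There are about $H^n$ rational subspaces of height at most $H$ (see \cite{schmidt68}), and the condition $\dim(A\cap B)\ge j$ has codimension $j(n-d-e+j)$. A volume count therefore points to the exponent $n/(j(n-d-e+j))$. \\

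Our first result gives explicit subspaces which are badly approximable with respect to this exponent, for all $e$ and $j$ simultaneously.

\begin{theorem}\label{th_cyclic}
Let $K\subset\R$ be a cyclic extension of $\Q$ of degree $n$, let $\sigma$ generate its Galois group, and let $(\alpha_1,\ldots,\alpha_n)$ be a basis of $K$ made of algebraic integers. Let $1\le d<n$ and
\[A=\Big\{x\in\R^n,\ \sum_{i=1}^n\sigma^k(\alpha_i)x_i=0\ \text{ for } k=d+1,\ldots,n\Big\}.\]
There exists $c\in(0,1]$ such that for all $e\in\{1,\ldots,n-d\}$ and all $B\in\mathfrak R_n(e)$,
\begin{equation}\label{eq_product}
\prod_{j=1}^{\min(d,e)}\psi_j(A,B)^{\,n-d-e+2j-1}\ge\frac c{H(B)^n}.
\end{equation}
In particular, $\psi_j(A,B)\ge c\,H(B)^{-n/(j(n-d-e+j))}$ for every $j\le\min(d,e)$.
\end{theorem}

Such a field exists for every $n$, inside $\Q(\cos(2\pi/p))$ with $p$ a prime congruent to $1$ modulo $2n$. By \eqref{eq_saxce}, no subspace satisfies \eqref{eq_product} with a smaller power of $H(B)$. For $\min(d,e)=1$ the theorem goes back to Perron \cite{perron21}.

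\begin{corollary}\label{cor_bounds}
Let $d+e\le n$ and $1\le j\le t=\min(d,e)$. Then
\[\max\left(\frac{n-t+j}{j(n-d-e+j)},\ \frac{n(n-j)}{j(n-d)(n-e)}\right)\le\mumin ndej\le\frac n{j(n-d-e+j)}.\]
\end{corollary}

The lower bounds are simple consequences of \eqref{eq_saxce}. The upper bound alone could also be reached with the Borel--Cantelli lemma, as in \cite{moshchevitin20} for $d=e=n/2$ and $j=1$. That method gives no explicit subspace, and it loses a logarithmic factor.

It is tempting to think that the upper bound is an equality as soon as $n\ge5$. Our second result shows that this is false, and settles a new case of Schmidt's problem.

\begin{theorem}\label{th_eight}
One has
\[\mumin8621=\mumin8261=7.\]
Both infima are attained by subspaces defined over a number field.
\end{theorem}

The proof uses a surface with no $2$-adic point, which suggests that the exact value of $\mumin ndej$ depends on delicate arithmetic. We do not determine it in general. \\

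The third result is about the spectrum, and treats all the exponents of $A$ together. It is convenient to replace $e$ by $m=n-d-e+j$. The admissible pairs $(e,j)$ then correspond to the elements $\tau=(j,m)$ of
\[\mathcal T=\{1,\ldots,d\}\times\{1,\ldots,n-d\},\]
and we write $\mu_\tau(A)=\muA nAej$. We order $\mathcal T$ by setting $(j',m')\le(j,m)$ if $j'\le j$ and $m'\le m$. The \emph{joint spectrum} $\mathcal S_{n,d}$ is the set of the families $(\mu_\tau(A))_{\tau\in\mathcal T}$, where $A$ belongs to all the sets $\mathfrak I_n(d,e)_j$.

\begin{theorem}\label{th_joint}
Let $1\le d<n$. There exists $C>1$, depending only on $n$, with the following properties.
\begin{enumerate}
\item Every $(\beta_\tau)\in\mathcal S_{n,d}$ satisfies $\beta_\tau\ge1/d$ for all $\tau$, and $\beta_{\tau'}\ge\beta_\tau$ for all $\tau'<\tau$.
\item Every family of real numbers which satisfies $\beta_\tau\ge C$ for all $\tau$, and $\beta_{\tau'}\ge C\beta_\tau$ for all $\tau'<\tau$, belongs to $\mathcal S_{n,d}$.
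\end{enumerate}
\end{theorem}

This determines the joint spectrum up to a bounded factor: if a real family $(\beta_{j,m})$ satisfies the inequalities of the first assertion, then $(dC^{\,n+1-j-m}\beta_{j,m})$ lies in $\mathcal S_{n,d}$. The second assertion also gives the following statement.

\begin{corollary}\label{cor_guillot}
The set $\mathcal S_{n,d}$ contains a non-empty open subset of $\R^{d(n-d)}$. In particular, the $d(n-d)$ functions $\muA n\bullet ej$ are algebraically independent over $\R$.
\end{corollary}

This independence was conjectured by G. Guillot (see \cite{guillot24a}, Section 1.4.1). He proved it for several subfamilies, among which the first angles, and the last angles with $e\le n-d$ when $d$ divides $n$ (see \cite{guillot24a,guillot24b}). For $d=1$, the joint spectrum was described exactly by D. Roy \cite{roy16}. \\

Section \ref{sec_lemmas} collects a few facts on angles and heights. Theorem \ref{th_cyclic} and Corollary \ref{cor_bounds} are proved in Section \ref{sec_cyclic}. Theorem \ref{th_eight} is proved in Section \ref{sec_eight}, where we also show that the spectrum of $\muA4\bullet21$ on planes is exactly $[3,+\infty]$. Section \ref{sec_joint} contains the proof of Theorem \ref{th_joint}.

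\section{Preliminary results on angles and heights}\label{sec_lemmas}

We write $p_F$ for the orthogonal projection onto a subspace $F$. With the bases of the introduction, the vectors $p_{A^\perp}(Y_k)$ are pairwise orthogonal. Hence the $e$ singular values of the restriction of $p_{A^\perp}$ to $B$ are
\begin{equation}\label{eq_singular}
\psi_1(A,B),\ \ldots,\ \psi_t(A,B),\ 1,\ \ldots,\ 1.
\end{equation}
The min-max principle gives
\[\psi_j(A,B)=\min_{\substack{B'\subset B\\ \dim B'=j}}\ \max_{Y\in B'\setminus\{0\}}\frac{\dist(Y,A)}{\norm Y},\]
and the next lemma can be read off from this formula. The norms in it are operator norms.

\begin{lemma}\label{lem_angles}
Let $A$ and $B$ be subspaces of $\R^n$, and $j\le\min(\dim A,\dim B)$.
\begin{enumerate}
\item[(i)] The number $\psi_j(A,B)$ does not increase when $A$ or $B$ is enlarged.
\item[(ii)] If $j\ge2$ and $B'$ is a hyperplane of $B$, then $\psi_{j-1}(A,B')\le\psi_j(A,B)$.
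\item[(iii)] If $g\in\GL_n(\R)$, then $\psi_j(gA,gB)\le\norm g\norm{g^{-1}}\psi_j(A,B)$.
\item[(iv)] If $\dim A'=\dim A$, then $\abs{\psi_j(A,B)-\psi_j(A',B)}\le\norm{p_A-p_{A'}}$.
\end{enumerate}
\end{lemma}

For rational subspaces, we shall use the equality $H(B^\perp)=H(B)$ (see \cite{schmidt67}, page 433) and the inequality $H(B\oplus B')\le H(B)H(B')$, which follows from the definition. The lemma below turns a lower bound for a determinant into a lower bound for angles.

\begin{lemma}\label{lem_det}
Let $B\in\mathfrak R_n(e)$, let $(X_1,\ldots,X_e)$ be a basis of $B\cap\Z^n$, and let $0\le i\le t$. Let $L_1,\ldots,L_e$ be linear forms of norm at most $R$, of which at least $e-i$ vanish on $A$. Then
\[\abs{\det(L_a(X_b))_{1\le a,b\le e}}\le R^eH(B)\prod_{j=i+1}^t\psi_j(A,B).\]
\end{lemma}

\begin{proof}
Write $L_a(X)=u_a\cdot X$, with $u_1,\ldots,u_{e-i}\in A^\perp$. The left-hand side equals
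\[H(B)\norm{p_B(u_1)\wedge\cdots\wedge p_B(u_e)},\]
which is at most $R^iH(B)\norm{p_B(u_1)\wedge\cdots\wedge p_B(u_{e-i})}$. The map $p_B\colon A^\perp\to B$ is the adjoint of $p_{A^\perp}\colon B\to A^\perp$. So the norm of its $(e-i)$-th exterior power is at most the product of the $e-i$ largest numbers in \eqref{eq_singular}, which is $\prod_{j>i}\psi_j(A,B)$.
\end{proof}

\section{Subspaces attached to a cyclic field}\label{sec_cyclic}

We first deduce Corollary \ref{cor_bounds} from Theorem \ref{th_cyclic} and compare it with earlier bounds. The theorem is then proved in Subsection \ref{sub_proof_cyclic}.

\subsection{Bounds for the minimal exponent}

\begin{proof}[Proof of Corollary \ref{cor_bounds}]
The upper bound follows from Theorem \ref{th_cyclic}. Schmidt's Going-up theorem gives $\mumin ndej\ge\frac{n-j}{n-e}\,\mumin ndjj$ (see \cite{joseph22a}, Proposition 1.1). Together with \eqref{eq_saxce}, this is the second lower bound.

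For the first one, let $A\in\mathfrak I_n(d,e)_j$. After permuting the coordinates, we may write $A=\{(x,Mx),\ x\in\R^d\}$ with $M\in\M_{n-d,d}(\R)$.

Let $F$ be the coordinate subspace $\{x_{j+1}=\cdots=x_d=0\}$, of dimension $n-d+j$. Then $\dim(A\cap F)=j$, and $0<\psi_j(A,B)\le\psi_j(A\cap F,B)$ for every rational $B\subset F$ of dimension $e$. Applying \eqref{eq_saxce} in $F$, we get
\[\muA nAej\ge\frac{n-d+j}{j(n-d-e+j)}.\]

Now let $V\subset\{0\}\times\R^{n-d}$ be a coordinate subspace of dimension $e-j$, and let $A'=p_{V^\perp}(A)$. The automorphism $(x,y)\mapsto(x,y)+p_V(0,Mx)$ maps $A'$ onto $A$ and preserves every subspace containing $V$. By Lemma \ref{lem_angles}, there is a constant $c_1$ such that every rational $B'\subset V^\perp$ of dimension $j$ satisfies
\[0<\psi_j(A,B'\oplus V)\le c_1\psi_j(A',B').\]
Since $H(B'\oplus V)\le H(B')$, applying \eqref{eq_saxce} in $V^\perp$ gives
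\[\muA nAej\ge\frac{n-e+j}{j(n-d-e+j)}.\qedhere\]
\end{proof}

The ratio of the lower bound to the upper bound is
\[1-\min\left(\frac{t-j}n,\ \frac{(d-j)(e-j)}{(n-d)(n-e)}\right).\]
It always exceeds $1/2$, and it tends to $1$ when $t-j=o(n)$. As examples, the bounds
\[\mumin5321\le6,\quad\mumin5221\le3,\quad\mumin9431\le\tfrac{32}5,\quad\mumin{30}{10}81\le\tfrac{50}3\]
of \cite{joseph22a,joseph22b} become $5$, $5/2$, $3$ and $30/13$ respectively.

\subsection{Proof of Theorem \ref{th_cyclic}}\label{sub_proof_cyclic}

For $k\in\Z$, let $L_k(x)=\sum_i\sigma^k(\alpha_i)x_i$. This form depends only on $k$ modulo $n$. The forms $L_1,\ldots,L_n$ are linearly independent, since the discriminant of $(\alpha_1,\ldots,\alpha_n)$ is non-zero. In particular $\dim A=d$. Let $R\ge1$ be an upper bound for their norms.

Let $B\in\mathfrak R_n(e)$, let $(X_1,\ldots,X_e)$ be a basis of $B\cap\Z^n$, and let
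\[\Delta_k=\det(L_{k+a}(X_b))_{1\le a,b\le e}.\]
The $\Delta_k$ are algebraic integers of $K$, and $\Delta_k=\sigma^k(\Delta_0)$. We shall estimate their product. This choice is suggested by the fact that the product of the cyclically consecutive Pl\"ucker coordinates defines an anticanonical divisor of the Grassmannian (see \cite{kls13}). The first claim is the classical non-vanishing of the Moore determinant, on which Gabidulin codes are based (see \cite{alr18}).

\begin{claim}\label{claim_moore}
One has $\Delta_0\ne0$.
\end{claim}

\begin{proof}
Let $v_k=(L_k(X_1),\ldots,L_k(X_e))\in K^e$, so that $\sigma(v_k)=v_{k+1}$. If $\Delta_0=0$, there is $r<e$ such that $v_{r+1}$ lies in the $K$-span $U$ of $v_1,\ldots,v_r$. Then $\sigma(U)\subset U$, so $U$ contains all the $v_k$. But the $n\times e$ matrix $(L_k(X_b))$ has rank $e$, because the $L_k$ form a basis of the dual of $\R^n$ and the $X_b$ are independent. This is a contradiction.
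\end{proof}

Let $i_k$ be the number of integers among $k+1,\ldots,k+e$ which are congruent modulo $n$ to one of $1,\ldots,d$.

\begin{claim}\label{claim_count}
For $1\le j\le t$, exactly $n-d-e+2j-1$ classes $k$ modulo $n$ satisfy $i_k<j$.
\end{claim}

\begin{proof}
Take $k$ between $1-e$ and $n-e$. Since $d+e\le n$, no integer of $[2-e,0]$ is congruent to one of $1,\ldots,d$. So $i_k$ is the number of integers in $[k+1,k+e]\cap[1,d]$. It is at least $j$ if, and only if, $j-e\le k\le d-j$, and this happens for $d+e-2j+1$ values of $k$.
\end{proof}

By Claim \ref{claim_moore}, the norm of $\Delta_0$ is a non-zero rational integer. Among the forms $L_{k+1},\ldots,L_{k+e}$, there are $e-i_k$ which vanish on $A$. Lemma \ref{lem_det} and Claim \ref{claim_count} now give
\[1\le\prod_{k=1}^n\abs{\Delta_k}\le R^{en}H(B)^n\prod_{j=1}^t\psi_j(A,B)^{\,n-d-e+2j-1}.\]
This is \eqref{eq_product} with $c=R^{-n^2}$. Finally, we have $\psi_i\le\psi_j$ for $i\le j$ and $\psi_i\le1$ for $i>j$. So the left-hand side of \eqref{eq_product} is at most $\psi_j(A,B)$ raised to the power
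\[\sum_{i=1}^j(n-d-e+2i-1)=j(n-d-e+j),\]
which proves the last assertion of the theorem. \qed

\section{The minimal exponent in $\R^8$}\label{sec_eight}

We follow the strategy used in $\R^4$ and $\R^5$ in \cite{joseph22a}. We look for a subspace $A\in\mathfrak I_8(6,2)_1$ whose Pl\"ucker coordinates span a $\Q$-vector space of small dimension, here $7$. It will be built from a quaternion algebra.

\subsection{A quaternion algebra}\label{sub_quaternion}

Consider the matrices
\[\qi=\begin{pmatrix}\sqrt7&0\\0&-\sqrt7\end{pmatrix},\qquad\qj=\begin{pmatrix}0&\sqrt7\\\sqrt7&0\end{pmatrix},\qquad\qk=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\]
We identify $\M_2(\R)$ with $\R^4$ by means of the basis $(1,\qi,\qj,\qk)$. Then $\Z^4$ is a subring, and $D=\Q^4$ is a $\Q$-algebra. One has
\[\det(x_0+x_1\qi+x_2\qj+x_3\qk)=x_0^2+x_3^2-7(x_1^2+x_2^2).\]
This form has no non-trivial rational zero, because $-1$ is not a square modulo $7$. So $D$ is a division algebra. We write $\Pu x=x-x_0$ and $\bar x=x_0-\Pu x$. Thus $\bar xx=\det x$ and $\overline{xy}=\bar y\bar x$. Let $D_0=\Pu D$, identified with $\Q^3$, and for $u\in D_0$ let
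\[q(u)=\det u=u_3^2-7(u_1^2+u_2^2).\]

Let $[\xi,\eta]$ denote the determinant of two vectors of $\R^2$. For $x\in\M_2(\R)$, one has
\begin{equation}\label{eq_adjoint}
[x\xi,\eta]=[\xi,\bar x\eta]\qquad\text{and}\qquad[\xi,x\xi]=[\xi,(\Pu x)\xi].
\end{equation}
If $\xi=(\rho\cos\theta,\rho\sin\theta)$ and $u\in D_0$, then
\begin{equation}\label{eq_cone}
[\xi,u\xi]=\rho^2\big(-\sqrt7\sin(2\theta)\,u_1+\sqrt7\cos(2\theta)\,u_2+u_3\big).
\end{equation}
So every real form $a_1u_1+a_2u_2+a_3u_3$ with $a_1^2+a_2^2=7a_3^2$ and $a_3>0$ can be written as $[\xi,u\xi]$. If the $a_i$ are algebraic, so are the coordinates of $\xi$.

\subsection{Two arithmetic lemmas}

Let $\phi\in\mathrm{SL}_3(\Z)$ be defined by
\[\phi(u_1,u_2,u_3)=(u_1+u_3,\ 5u_2+u_3,\ u_1-u_2+u_3).\]

\begin{lemma}\label{lem_square}
If $u\in D_0\setminus\{0\}$, then $q(u)q(\phi(u))$ is not the square of a rational number.
\end{lemma}

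\begin{proof}
We may assume that $u$ has coprime integer coordinates. Let $v=\phi(u)$. Modulo $4$, the integer $q(u)$ is the number of odd coordinates of $u$, and similarly for $v$. This settles six of the seven classes modulo $2$:
\[\begin{array}{c|cccccc}
u\bmod2&100&010&001&101&011&111\\
v\bmod2&101&011&111&010&100&001\\\hline
q(u)q(v)\bmod4&2&2&3&2&2&3
\end{array}\]
In the last class, $u_1$ and $u_2$ are odd, $u_3=2r$, and $v\equiv u$ modulo $2$. Then $q(u)\equiv u_1^2+u_2^2+u_3^2$ modulo $16$, and the same holds for $v$. Hence
\[q(v)-q(u)\equiv24u_2^2+(u_1-u_2)^2+8r(u_1+2u_2+r)\pmod{16}.\]
The first term is congruent to $8$, the second to $0$ or $4$, and the third to $0$. So the odd integers $q(u)/2$ and $q(v)/2$ are distinct modulo $8$, and their product is not a square.
\end{proof}

On the circle $a^2+b^2=7$, the function $(a+1)^2+(5b-1)^2-7(a+b+1)^2$ takes the value $1-6(\sqrt7+1)^2<0$ at $(\sqrt7,0)$, and the value $121-24\sqrt7>0$ at $(0,\sqrt7)$. Let us fix a zero $(a,b)$ with $a,b>0$. Since the zeros on the circle are finite in number, $a$ and $b$ are algebraic. Let
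\[\ell(u)=au_1+bu_2+u_3,\quad\text{ so that }\quad\ell(\phi(u))=(a+1)u_1+(5b-1)u_2+(a+b+1)u_3.\]
By \eqref{eq_cone}, there are non-zero vectors $\xi,\xi'\in\R^2$ with algebraic coordinates such that
\begin{equation}\label{eq_xi}
[\xi,u\xi]=\ell(\phi(u))\quad\text{ and }\quad[\xi',u\xi']=\ell(u)\qquad\text{for all }u\in D_0.
\end{equation}
For $z\in D$, let $\ell'(z)=[\xi,z\xi']$.

\begin{lemma}\label{lem_injective}
The $\Q$-linear maps $\ell\colon D_0\to\R$ and $\ell'\colon D\to\R$ are injective.
\end{lemma}

\begin{proof}
Suppose that $\ell(v)=0$, where $v=\phi(u)\ne0$. Then $(a,b)$ lies on the circle and on a rational line, so the field $F=\Q(a,b)$ has degree at most $2$. Moreover,
\[(av_2-bv_1)^2=(a^2+b^2)(v_1^2+v_2^2)-(av_1+bv_2)^2=-q(v).\]
The point $(a+1,5b-1)/(a+b+1)$ also lies on the circle, and the same computation at this point shows that $-q(u)$ is a square in $F$. Neither $-q(u)$ nor $-q(v)$ is a square in $\Q$, because $D$ is a division algebra. So $F=\Q(\sqrt{-q(u)})=\Q(\sqrt{-q(v)})$, and $q(u)q(v)$ is a square in $\Q$. This contradicts Lemma \ref{lem_square}.

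Suppose now that $\ell'(z)=0$ with $z\ne0$. Then $z\xi'=s\xi$ for some real $s\ne0$. By \eqref{eq_adjoint} and \eqref{eq_xi}, for all $u\in D_0$,
\[\ell(\bar zuz)=[z\xi',uz\xi']=s^2\ell(\phi(u)).\]
The space $U=\ell(D_0)=\Q+\Q a+\Q b$ has dimension $3$, and is therefore stable under multiplication by $s^2$. So $s^2$ is algebraic, $U$ is a vector space over $\Q(s^2)$, and this field has degree $1$ or $3$.

If the degree is $1$, the injectivity of $\ell$ gives $\bar zuz=s^2\phi(u)$. Taking determinants contradicts Lemma \ref{lem_square}. If the degree is $3$, then $U=\Q(s^2)$, so $q$ has the zero $(a/7,b/7,1)$ over a cubic field. This is impossible, because a quadratic form with no non-trivial zero over $\Q$ has none over an extension of odd degree (Springer \cite{springer52}).
\end{proof}

\subsection{Proof of Theorem \ref{th_eight}}

Let $E$ be the number field generated by $\sqrt7$ and the coordinates of $\xi$ and $\xi'$. It contains the values of $\ell$ and $\ell'$. Choose a prime $p$ such that $\sqrt p\notin E$. By Lemma \ref{lem_injective}, the form
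\[\Lambda(v,z)=\ell(v)+\sqrt p\,\ell'(z)\]
is injective on $D_0\times D=\Q^7$. In other words, its seven coefficients are real algebraic numbers which are linearly independent over $\Q$. By Theorem 2 of \cite{schmidt70}, for every $\epsilon>0$ there is $c_\epsilon>0$ such that
\begin{equation}\label{eq_schmidt70}
\abs{\Lambda(w)}\ge c_\epsilon\norm w^{-6-\epsilon}\qquad\text{for all }w\in\Z^7\setminus\{0\}.
\end{equation}

Let us identify $\R^8$ with $\M_2(\R)^2$, and let $A$ be the kernel of the surjective map
\[\pi\colon\R^8\to\R^2,\qquad\pi(x,x')=x\xi+\sqrt p\,x'\xi'.\]
It has dimension $6$. For $X=(x,x')$ and $Y=(y,y')$ in $D^2$, let
\[u=\Pu(\bar xy),\quad u'=\Pu(\bar x'y'),\quad z=\bar xy'-\bar yx',\quad w(X,Y)=(\phi(u)+pu',\ z).\]
The map $w\colon\Q^8\times\Q^8\to\Q^7$ is bilinear and alternating, and has integer coefficients. Expanding with \eqref{eq_adjoint} and \eqref{eq_xi}, we find
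\begin{equation}\label{eq_expand}
[\pi(X),\pi(Y)]=[\xi,u\xi]+p[\xi',u'\xi']+\sqrt p\,[\xi,z\xi']=\Lambda(w(X,Y)).
\end{equation}

\begin{claim}\label{claim_nonzero}
If $X,Y\in\Q^8$ are linearly independent, then $w(X,Y)\ne0$.
\end{claim}

\begin{proof}
Assume that $X\ne0$ and $w(X,Y)=0$. We first find $\lambda\in D$ such that
\[y=\lambda x\qquad\text{and}\qquad y'=\bar\lambda x'.\]
If $x\ne0$, define $\lambda$ by the first equation; then $0=z=\bar x(y'-\bar\lambda x')$ gives the second one. If $x'\ne0$, define $\lambda$ by the second equation; then $0=z=(\bar x\bar\lambda-\bar y)x'$ gives the first one.

It follows that $u=\bar x(\Pu\lambda)x$ and $u'=-\bar x'(\Pu\lambda)x'$. Since $\phi(u)=-pu'$,
\[q(u)q(\phi(u))=\big(p\cdot\det x\cdot\det x'\cdot q(\Pu\lambda)\big)^2.\]
By Lemma \ref{lem_square}, $u=0$, and then $u'=0$. One of $x$ and $x'$ is invertible, so $\Pu\lambda=0$. Thus $\lambda\in\Q$ and $Y=\lambda X$.
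\end{proof}

Let $B\in\mathfrak R_8(2)$, and let $(X,Y)$ be a basis of $B\cap\Z^8$. The vector $w(X,Y)$ is a non-zero element of $\Z^7$. It is a fixed linear function of $X\wedge Y$, so its norm is $O(H(B))$. Let us apply Lemma \ref{lem_det}, with $i=0$, to the two coordinates of $\pi$. With \eqref{eq_expand} and \eqref{eq_schmidt70}, we obtain constants $c_2,c_3>0$ independent of $B$ such that
\[\psi_1(A,B)\ge\psi_1(A,B)\psi_2(A,B)\ge c_2\,\frac{\abs{\Lambda(w(X,Y))}}{H(B)}\ge\frac{c_3}{H(B)^{7+\epsilon}}.\]
Hence $A\in\mathfrak I_8(6,2)_1$ and $\muA8A21\le7$. Since $\dim A+\dim B=8$, the pair $(A^\perp,B^\perp)$ has the same canonical angles as $(A,B)$. Also $H(B^\perp)=H(B)$. So $A^\perp\in\mathfrak I_8(2,6)_1$ and $\muA8{A^\perp}61\le7$.

The reverse inequalities $\mumin8621\ge7$ and $\mumin8261\ge7$ are cases of Corollary \ref{cor_bounds}, and were already proved in \cite{schmidt67}. \qed

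\begin{remark}
For odd $n\ge3$, no alternating map $w\colon\Q^n\times\Q^n\to\Q^{n-1}$ has the property of Claim \ref{claim_nonzero}. Indeed, the first coordinate of $w$ has a vector $X\ne0$ in its kernel, and the other $n-2$ equations $w_i(X,Y)=0$ have a solution $Y\notin\Q X$. So this method cannot give $\mumin n{n-2}21=n-1$ for odd $n$.
\end{remark}

\subsection{The spectrum for planes in $\R^4$}

A single copy of $D$ gives, up to a rational change of coordinates, the family of planes used in \cite{joseph22a}. This family already realises the whole spectrum.

\begin{proposition}\label{prop_four}
One has $\{\muA4A21,\ A\in\mathfrak I_4(2,2)_1\}=[3,+\infty]$.
\end{proposition}

\begin{proof}
All the values are at least $3$, by Corollary \ref{cor_bounds}. Now let $(a,b)$ be any point of the circle $a^2+b^2=7$ such that $\ell(u)=au_1+bu_2+u_3$ is injective on $\Q^3$. Let $\omega$ be the supremum of the $\nu$ such that $\abs{\ell(u)}\le\norm u^{-\nu}$ for infinitely many $u\in\Z^3$. Write $\ell(u)=[\xi,u\xi]$ with $\norm\xi=1$, and let $A=\{x\in\M_2(\R),\ x\xi=0\}$. We show that $\muA4A21=\omega+1$.

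Let $B\in\mathfrak R_4(2)$, and let $(x,y)$ be a basis of $B\cap\Z^4$. Then $u=\Pu(\bar xy)$ is a non-zero integer vector of norm $O(H(B))$, and $[x\xi,y\xi]=\ell(u)$. Lemma \ref{lem_det} gives $A\in\mathfrak I_4(2,2)_1$ and $\muA4A21\le\omega+1$. Conversely, let $u\in\Z^3$ be primitive and $B=\Span(1,u)$, so that $H(B)=\norm u$. One has $u\xi=s\xi+\ell(u)\qk\xi$ for some $s\in\R$. The vector $u-s\in B$ has norm at least $\norm u$, and its distance to $A$ is $O(\abs{\ell(u)})$. Hence $\muA4A21\ge\omega+1$.

It remains to see that $\omega$ takes every value $\nu\in[2,+\infty]$. For finite $\nu$, the set of points of the circle where $\omega\ge\nu$ has Hausdorff dimension $3/(\nu+1)$ by \cite{baker78}, and has positive Hausdorff measure in that dimension by \cite{badziahin10}. So it is not the union of the sets where $\omega\ge\nu+1/k$, for $k\ge1$. The value $+\infty$ is given by Baire's theorem, because the points of the circle which lie on a rational line form a countable dense set.
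\end{proof}

\section{The joint spectrum}\label{sec_joint}

To prescribe all the exponents, we perturb a subspace infinitely many times. Each perturbation creates one good approximation of a chosen type $\tau$. We shall see that the other good approximations which it creates all have types smaller than $\tau$.

Let $\mathcal M=\M_{n-d,d}(\R)$, and for $M\in\mathcal M$ let $\abs M$ be the largest absolute value of an entry. Let $\pi_M(x,y)=y-Mx$ for $(x,y)\in\R^d\times\R^{n-d}$, and let $A_M=\ker\pi_M$. A \emph{target} of type $(j,m)\in\mathcal T$ is a pair $T=(B,j)$, where $B\in\mathfrak R_n(e)$ and $e=n-d-m+j$. We write
\[H_T=H(B)\qquad\text{and}\qquad\psi_T(M)=\psi_j(A_M,B).\]
The function $\psi_T$ is not identically zero on $\mathcal M$, because a generic $A$ satisfies $\dim(A\cap B)=\max(0,d+e-n)<j$. In this section, the constants implied by $\ll$ and $\asymp$ depend only on $n$. Lemma \ref{lem_angles} gives
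\begin{equation}\label{eq_lipschitz}
\abs{\psi_T(M)-\psi_T(M')}\ll\abs{M-M'}\qquad\text{when }\abs M,\abs{M'}\le1.
\end{equation}

\subsection{Two lemmas on targets}

The first lemma finds, in a small cube, a point which stays away from all the targets that can be avoided.

\begin{lemma}\label{lem_generic}
There exists $\kappa\ge1$, depending only on $n$, with the following property. Let $Q\ge1$ be an integer. Let $S\subset\mathcal M$ be an affine subspace obtained by giving some of the entries, possibly none, fixed values in $Q^{-1}\Z$. Let $M_0\in S$ and $0<r\le1/2$, with $\abs{M_0}+r\le1$. Then there is $M\in S$ such that $\abs{M-M_0}\le r$ and
\[\psi_T(M)\ge\left(\frac r{QH_T}\right)^\kappa\]
for every target $T$ such that $\psi_T$ is not identically zero on $S$.
\end{lemma}

\begin{proof}
Let $T=(B,j)$ be such a target and $e=\dim B$. Let $P_T(M)$ be the sum of the squares of the minors of order $e-j+1$ of the matrix $\pi_Mp_B$. It vanishes if, and only if, $\psi_T(M)=0$. Since $\pi_M=\pi_Mp_{A_M^\perp}$, the list \eqref{eq_singular} shows that $P_T(M)\ll\psi_T(M)^2$ for $\abs M\le1$.

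If the columns of a matrix $X$ form a basis of $B\cap\Z^n$, then $p_B=X({}^t\!XX)^{-1}\,{}^t\!X$, so $H_T^2p_B$ has integer entries. Therefore the restriction $R_T$ of $(QH_T^2)^{2n}P_T$ to $S$ is a non-zero polynomial in the free entries, with integer coefficients and of degree at most $2n$. Let $\mathcal C$ be the cube $\{M\in S,\ \abs{M-M_0}\le r\}$. Rescaling $\mathcal C$ to the unit cube shows that the coefficients of $R_T$ are $\ll r^{-2n}\sup_{\mathcal C}R_T$. Hence $\sup_{\mathcal C}R_T\gg r^{2n}$.

Suppose that $S$ is not a point. By the Remez inequality in several variables \cite{bg73}, for any $\epsilon>0$ the part of $\mathcal C$ where $R_T<\epsilon^{2n}\sup_{\mathcal C}R_T$ has relative measure $\ll\epsilon$. Take $\epsilon=\epsilon_0H_T^{-2^n}$. The series $\sum_TH_T^{-2^n}$ converges, since Pl\"ucker vectors lie in a lattice of rank less than $2^n$. So if $\epsilon_0$ is small enough in terms of $n$, these parts do not cover $\mathcal C$. At a point $M$ outside them,
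\[\psi_T(M)^2\gg(QH_T^2)^{-2n}R_T(M)\gg\left(\frac r{QH_T^{2+2^n}}\right)^{2n}\]
for all the targets considered. This also holds when $S$ is a point, because then $R_T\ge1$. Since $r/(QH_T)\le1/2$, the implied constant can be absorbed into the exponent.
\end{proof}

The second lemma gives, for each type, targets whose zero set is an affine subspace as above. Let $\tau=(j,m)\in\mathcal T$. Let $U\subset\R^d$ be a coordinate subspace of dimension $j$, and let $V\subset\R^{n-d}$ be a coordinate subspace of codimension $m$. For $N\in\mathcal M$, let $N_\tau$ be the $m\times j$ block of $N$ which represents $p_{V^\perp}N\colon U\to V^\perp$. Given a rational matrix $M_0$, let
\begin{equation}\label{eq_target}
\begin{gathered}
B_0=\{(x,M_0x+y),\ x\in U,\ y\in V\},\qquad T_0=(B_0,j),\\
S=\{M\in\mathcal M,\ (M-M_0)_\tau=0\}.
\end{gathered}
\end{equation}
The target $T_0$ has type $\tau$.

\begin{lemma}\label{lem_block}
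With this notation:
\begin{enumerate}
\item[(i)] if $\abs M,\abs{M_0}\le1$, then $\psi_{T_0}(M)\asymp\abs{(M-M_0)_\tau}$;
\item[(ii)] if $T\ne T_0$ is a target of type $\tau'$ and $\psi_T$ vanishes identically on $S$, then $\tau'<\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $g(x,y)=(x,y-Mx)$ and its inverse have norm $\ll1$. It sends $A_M$ to $\R^d\times\{0\}$. It sends $B_0$ to the orthogonal sum of $\{0\}\times V$ and of the graph of $(M_0-M)_\tau$. The tangent of the $j$-th angle between these two images is the operator norm of $(M_0-M)_\tau$. So (i) follows from Lemma \ref{lem_angles}.

For (ii), write $T=(B,j')$ and $\tau'=(j',m')$. Let $\Omega$ be the dense open subset of $S$ where the restriction of $\pi_M$ to $B$ has the largest rank, and let $M\in\Omega$. The kernel of this restriction is $\{(x,Mx),\ x\in U'\}$, for a subspace $U'\subset\R^d$ of dimension at least $j'\ge1$. Its image $V'\subset\R^{n-d}$ then has codimension at least $m'\ge1$.

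If two linear maps $f$ and $h$ satisfy $\mathrm{rk}(f+sh)\le\mathrm{rk}(f)$ for all $s\in\R$, then $h(\ker f)\subset\mathrm{im}(f)$. Indeed, suppose that $f(x)=0$ and $h(x)\notin\mathrm{im}(f)$, and let $(f(x_i))$ be a basis of $\mathrm{im}(f)$. Then the images of $x$ and of the $x_i$ under $f+sh$ are independent for small $s\ne0$.

Now $M+sN$ stays in $S$ whenever $N(U)\subset V$. So for every $N\in\mathcal M$,
\[N(U)\subset V\quad\Longrightarrow\quad N(U')\subset V'.\]
As $N$ ranges over the matrices with $N(U)\subset V$, the vector $Nx$ ranges over $\R^{n-d}$ if $x\notin U$, and over $V$ if $x\in U\setminus\{0\}$. Since $V'\ne\R^{n-d}$ and $U'\ne\{0\}$, we get $U'\subset U$ and $V\subset V'$. Hence $\tau'\le\tau$.

Suppose that $\tau'=\tau$. Then $U'=U$ for every $M\in\Omega$. So $B$ contains $(x,Mx)$ for all $x\in U$ and all $M\in\Omega$, hence for all $M\in S$. These vectors span $B_0$, and $\dim B=\dim B_0$. Thus $T=T_0$, which was excluded.
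\end{proof}

\subsection{Proof of Theorem \ref{th_joint}}

We begin with the first assertion. Let $A$ belong to all the sets $\mathfrak I_n(d,e)_j$, and let $(B,j)$ be a target of type $(j,m)$. If $m\ge2$, adding to $B$ a coordinate axis which it does not contain gives a target of type $(j,m-1)$. If $j\ge2$, intersecting $B$ with a coordinate hyperplane which does not contain it gives a target of type $(j-1,m)$. In both cases the angle does not increase, by Lemma \ref{lem_angles}. The height does not increase either; in the second case, this is seen by passing to orthogonal complements. Since the angles are non-zero, a sequence of targets whose angles tend to $0$ produces infinitely many distinct new targets. Hence $\mu_{\tau'}(A)\ge\mu_\tau(A)$ for $\tau'<\tau$.

Next, permute the coordinates so that $A=A_M$, and round the entries of $M$ to multiples of $1/Q$. This gives $B\in\mathfrak R_n(d)$ with $H(B)=O(Q^d)$ and $\psi_d(A,B)=O(1/Q)$. So the exponent of the largest type $(d,n-d)$ is at least $1/d$. \\

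We turn to the second assertion. Let $\kappa$ be as in Lemma \ref{lem_generic}, let $C=7n\kappa^3$, and let $(\beta_\tau)$ satisfy the hypotheses. For a target $T$ of type $\tau$, we write $\beta_T=\beta_\tau$, and we set
\[\Phi(M)=\inf_T\ \psi_T(M)H_T^{\beta_T}.\]
Let us call $M$ \emph{tame} if $\abs M<1$ and $\inf_T\psi_T(M)H_T^\kappa>0$. Tame matrices exist by Lemma \ref{lem_generic}, and they satisfy $\Phi(M)>0$.

\begin{claim}\label{claim_step}
There exists $c_0\in(0,1]$, depending only on $n$, such that the following holds. Let $M$ be tame, $\tau\in\mathcal T$ and $0<\epsilon<1$. Then there are a tame matrix $M'$ and a target $T_0$ of type $\tau$ such that
\[\abs{M'-M}\le\epsilon,\qquad H_{T_0}\ge1/\epsilon,\qquad\psi_{T_0}(M')\ll H_{T_0}^{-\beta_\tau},\]
and $\Phi(M')\ge\min\big((1-\epsilon)\Phi(M),\,c_0\big)$.
\end{claim}

\begin{proof}
Let $Q$ be an integer, large in terms of $M$ and $\epsilon$. Call a target \emph{small} if $H_T^{2\kappa}\le Q$, and \emph{large} otherwise. Since $M$ is tame, there is $\gamma>0$, independent of $Q$, such that $\psi_T(M)\ge\gamma Q^{-1/2}$ for all small $T$. By \eqref{eq_lipschitz},
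\begin{equation}\label{eq_small}
\psi_T(N)\ge(1-\epsilon)\psi_T(M)>0\qquad\text{if $T$ is small and }\abs{N-M}\le3/Q.
\end{equation}

Choose $M_0$ with entries in $Q^{-1}\Z$ such that $\abs{M_0-M}\le1/Q$, and define $T_0$ and $S$ by \eqref{eq_target}. Since $\psi_{T_0}(M_0)=0$, the target $T_0$ is large. Moreover $H_{T_0}\ll Q^j$ and $j<n$. So
\begin{equation}\label{eq_height}
Q^{1/(2\kappa)}<H_{T_0}\le Q^n.
\end{equation}
Let $\delta=H_{T_0}^{-\beta_\tau}$; then $\delta\le Q^{-2}$.

We apply Lemma \ref{lem_generic} twice. On $S$, with $r=1/Q$, it gives $M_1\in S$ such that $\abs{M_1-M_0}\le1/Q$ and
\begin{equation}\label{eq_first}
\psi_T(M_1)\ge(Q^2H_T)^{-\kappa}\ge H_T^{-5\kappa^2}
\end{equation}
for every large $T$ such that $\psi_T$ is not identically zero on $S$. Let $M_2$ be obtained from $M_1$ by adding $2\delta$ to one entry of the block $(M_1)_\tau$. On $\mathcal M$, with denominator $1$ and $r=\delta$, the lemma gives $M'$ such that $\abs{M'-M_2}\le\delta$ and
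\begin{equation}\label{eq_second}
\psi_T(M')\ge(\delta/H_T)^\kappa\qquad\text{for every target }T.
\end{equation}
One has $\abs{M'-M_1}\le3\delta$ and $\abs{M'-M}\le3/Q$, and $M'$ is tame. Also $\delta\le\abs{(M'-M_0)_\tau}\le3\delta$, so Lemma \ref{lem_block} gives $\psi_{T_0}(M')\asymp H_{T_0}^{-\beta_\tau}$.

In view of this and of \eqref{eq_small}, it only remains to check that $\psi_T(M')\ge H_T^{-\beta_T}$ for every large $T\ne T_0$. There are three cases.
\begin{itemize}
\item Suppose that $\psi_T$ vanishes identically on $S$. By Lemma \ref{lem_block}, the type of $T$ is smaller than $\tau$, so $\beta_T\ge C\beta_\tau$. By \eqref{eq_height}, $H_{T_0}\le H_T^{2\kappa n}$. Then \eqref{eq_second} gives
\[\psi_T(M')\ge H_T^{-\kappa(2\kappa n\beta_\tau+1)}\ge H_T^{-C\beta_\tau}.\]
\item Suppose that $\psi_T$ does not vanish identically on $S$, and that $\delta\le H_T^{-5\kappa^2-1}$. Since $H_T>Q^{1/(2\kappa)}$ and $Q$ is large, \eqref{eq_first} and \eqref{eq_lipschitz} give $\psi_T(M')\ge H_T^{-5\kappa^2-1}\ge H_T^{-C}$.
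\item In the remaining case $\delta>H_T^{-5\kappa^2-1}$, and \eqref{eq_second} gives $\psi_T(M')\ge H_T^{-\kappa(5\kappa^2+2)}\ge H_T^{-C}$.
\end{itemize}
Since $\beta_T\ge C$, the claim is proved.
\end{proof}

Let $(\tau_k)_{k\ge1}$ be a sequence which takes each value of $\mathcal T$ infinitely often. Start with a tame matrix $M^{(0)}$ and with $\epsilon_1=1/2$. For $k\ge1$, apply Claim \ref{claim_step} to $M^{(k-1)}$, $\tau_k$ and $\epsilon_k$. Denote the result by $M^{(k)}$ and $T_k$, and let
\[\epsilon_{k+1}=\tfrac12\min\big(\epsilon_k,\ H_{T_k}^{-\beta_{\tau_k}}\big).\]
The sequence $(M^{(k)})$ converges to a matrix $M$, and $\abs{M-M^{(k)}}\le2\epsilon_{k+1}$. By \eqref{eq_lipschitz},
\begin{equation}\label{eq_good}
\psi_{T_k}(M)\ll H_{T_k}^{-\beta_{\tau_k}},\qquad\text{with }H_{T_k}\to+\infty.
\end{equation}
On the other hand, all the numbers $\Phi(M^{(k)})$ are at least
\[c_4=\min\big(\Phi(M^{(0)}),c_0\big)\prod_{k\ge1}(1-\epsilon_k)>0.\]
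Each $\psi_T$ is continuous, so $\psi_T(M)\ge c_4H_T^{-\beta_T}$ for every target $T$. Hence $A_M$ belongs to all the sets $\mathfrak I_n(d,e)_j$, and $\mu_\tau(A_M)\le\beta_\tau$. By \eqref{eq_good}, equality holds for every $\tau\in\mathcal T$. \qed

\end{document}
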